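\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{When Does the Stationary Master Equation Determine the Random Walk?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equivalence between the stationary Generalized Master Equation (GME) and the Continuous Time Random Walk (CTRW) on a finite network. The waiting time densities are arbitrary apart from having finite means, and may depend on both ends of a jump. Call a site a hub if every other site can jump to it directly. We prove that the stationary GME determines all the waiting time densities if and only if the network has at most one hub, and we give the reconstruction explicitly. With two or more hubs, every Markov chain shares its equilibrium two-time statistics exactly with infinitely many aging, non-Markovian walks. We then prove that the stationary memory kernel is always absolutely integrable, even when the variances diverge. For $q\geq1$ it has a finite absolute moment of order $q$ if and only if all waiting times have a finite moment of order $q+2$. This establishes the infinitely extended memory that Allegrini \emph{et al.} conjectured for inverse power laws. Non-Poisson statistics alone does not imply such memory: in the symmetric two-site model either aging or memory can end at a finite time. They cannot both do so, and we find the sharp limit, $\exp(-ct\ln t)$, on their joint decay.
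\end{abstract}

\maketitle

\section{Introduction}

According to Onsager \cite{onsager}, an aged system forgets an imposed disturbance by the law that governs the decay of its spontaneous fluctuations. Equilibrium correlations are therefore a natural source of kinetic information, which is often condensed into the memory kernel of a Generalized Master Equation (GME). A system hopping between long-lived states also admits a description by trajectories, the Continuous Time Random Walk (CTRW) \cite{mw}. If the observation begins with a jump, the two descriptions are equivalent \cite{kms}, and memory is absent for exponential waiting times \cite{bls}. A walk prepared in this way, however, is in general not stationary. It ages \cite{barkai}.

Allegrini, Aquino, Grigolini, Palatella and Rosa \cite{source} examined this conflict for two sites with a common waiting time density $\psi(t)$. They showed that the freshly prepared walk obeys the Onsager principle only for exponential $\psi$. They then constructed a stationary GME equivalent to the aged walk, and concluded that its kernel is a delta function only in the Poisson case. Finally they conjectured that inverse power laws, $\psi\sim t^{-\mu}$, produce aging and memory of unlimited duration for every finite $\mu>2$, arguing that a finite time scale for both would force $\psi$ to be exponential.

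Later work extended the passage from the walk to the equation. The two-site GME was obtained for arbitrary age \cite{anyage}, and for $2<\mu<3$ its stationary kernel was associated with a fractional derivative of order $3-\mu$ \cite{aquino}. Goychuk \cite{goychuk,goychuk2} derived the stationary propagator for any finite number of states, building on Markov renewal theory \cite{pyke}. Recently Bianucci and Mannella \cite{bm} related waiting time tails to a different kernel, that of a system driven by renewal noise. Two questions, to our knowledge, have remained open on general networks. Can one go back from the stationary GME to the walk? And how much memory can a walk with finite mean waiting times have?

We answer both. The first is not a formality. For two unequal sites the classical correlation formula \cite{cox} involves the two densities through a single combination, and non-Markovian processes obeying the Chapman--Kolmogorov equation have long been known \cite{feller}. We find that for a CTRW the whole obstruction is a property of the graph. Section II introduces a matrix that measures the violation of the Onsager principle. Section III uses it to decide exactly when the stationary GME determines the walk, which is our main result. Section IV proves that memory always has finite total weight and relates its moments to those of the waiting times. Section V returns to two sites and settles whether aging and memory can have finite duration.

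\section{The Poisson condition and the Onsager principle on a network}

This section shows that the Onsager principle can be tested one site at a time, and sets up the formulas used later.

There are $N\geq2$ sites. A walker arriving at $i$ jumps to $j$ after a time $t$ with probability density $Q_{ij}(t)=M_{ij}\psi_{ij}(t)$. The stochastic matrix $M$ is irreducible and has zero diagonal, and the $\psi_{ij}$ are probability densities with finite means. No other regularity is assumed. The network is the directed graph of the pairs with $M_{ij}>0$. We put
\begin{equation}
\psi_i=\sum_jQ_{ij},\quad S_{ij}(t)=\int_t^\infty Q_{ij},\quad \Psi_i=\sum_jS_{ij},\quad
\tau_i=\int_0^\infty\Psi_i,\quad A_i(t)=\frac1{\tau_i}\int_t^\infty\Psi_i .
\end{equation}
The symbols $\psi,\Psi,\tau,A$ without an index denote diagonal matrices. Further,
\begin{equation}
K=I-M,\qquad L=\tau^{-1}K .
\end{equation}
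The right null space of $K$ is spanned by the column of ones, $\one$. Its left null space is spanned by a positive row $\nu$, normalized so that the equilibrium populations $\pi_i=\nu_i\tau_i$ add up to one. A hat denotes the Laplace transform and an asterisk the time convolution. We write $\langle\cdot\rangle_i$ for the average over the duration $T$ and the destination $J$ of a sojourn at $i$.

Let $Y_{ij}(t)$ be the probability of being at $j$ at time $t$ for a young walker, one that has just arrived at $i$. Let $P_{ij}(t)$ be the same probability for an aged walker, whose first jump has density $S_{ij}(t)/\tau_i$. With initial populations $\pi$ the aged walk $\xi(t)$ is stationary \cite{pyke}, so that $\pi_iP_{ij}(t)$ is the equilibrium correlation matrix. Conditioning on the first jump gives the known expressions \cite{pyke,goychuk}
\begin{equation}\label{YP}
\hat Y=(I-\hat Q)^{-1}\hat\Psi,\qquad \hat P=\hat A+\tau^{-1}\hat S\hat Y .
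\end{equation}
Since $u\hat S=(I-\hat Q)-K$ and $u\hat A=I-\tau^{-1}\hat\Psi$, they imply
\begin{equation}\label{dP}
u\hat P=I-L\hat Y .
\end{equation}
Hence the matrix $R(u)\equiv\hat P\hat Y^{-1}=(\hat Y^{-1}-L)/u$ satisfies
\begin{equation}\label{R}
\hat\Psi R=\frac{I-\hat Q-\hat\Psi L}{u}=\hat AK+\hat S,\qquad R\one=\one .
\end{equation}

To interpret $R$, imagine putting the walker back on $i$ after each jump. It then jumps to $j$ at a rate $r_{ij}(t)$, with $\hat r_{ij}=\hat Q_{ij}/(1-\hat\psi_i)$. Using $u\hat\Psi=I-\hat\psi$ in Eq.~(\ref{R}), we find $R=I+\hat H$, where
\begin{equation}\label{H}
H_{ij}(t)=\frac{M_{ij}}{\tau_i}-r_{ij}(t)\quad(i\neq j),\qquad
H_{ii}(t)=\sum_jr_{ij}(t)-\frac1{\tau_i}.
\end{equation}
We call $H$ the aging matrix. Its rows add up to zero, and its off-diagonal entries vanish outside the edges of the network. Together with $L$ it determines the walk, because $\hat Q_{ij}=\hat r_{ij}/(1+\sum_l\hat r_{il})$, that is,
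\begin{equation}\label{inverse}
\hat Q_{ij}=\frac{M_{ij}/\tau_i-u\hat H_{ij}}{u+1/\tau_i+u\hat H_{ii}}\qquad(i\neq j).
\end{equation}

By construction $P-Y=H*Y$, and $\hat Y$ is invertible for $\re u>0$. Thus row $i$ of $P-Y$ vanishes exactly when row $i$ of $H$ does, and Eq.~(\ref{inverse}) gives the following. \emph{The regression of young walkers started at $i$ coincides with that of aged walkers if and only if $Q_{ij}(t)=M_{ij}\tau_i^{-1}e^{-t/\tau_i}$ for all $j$, whatever the statistics of the other sites.} This extends the first result of Ref.~\cite{source}. In particular, the walk is a Markov chain exactly when $H=0$.

\section{The stationary master equation and its inversion}

We now determine which walks share a stationary GME. For aged walkers with any initial populations, the row $\mathbf p(t)=\mathbf p(0)P(t)$ obeys
\begin{equation}
\frac{d\mathbf p}{dt}=-\int_0^t\mathbf p(t')\Phi(t-t')\,dt',\qquad \hat P=(u+\hat\Phi)^{-1}.
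\end{equation}
Knowing $\Phi$ is therefore the same as knowing all equilibrium two-time correlations. By Eq.~(\ref{dP}), $\hat\Phi=(I-u\hat P)\hat P^{-1}=L\hat Y\hat P^{-1}$, so that
\begin{equation}\label{kernel}
\hat\Phi=L\,(I+\hat H)^{-1}.
\end{equation}
Expanding the inverse for large $\re u$ shows that $\Phi(t)=L\delta(t)+\phi(t)$, with $\phi$ locally integrable. We call $\phi$ the memory.

For two identical sites $H=h(t)K$, where $1+\hat h=(1-\hat\psi)^{-1}-(u\tau)^{-1}$, and $K^2=2K$. Then
\begin{equation}\label{two}
\hat\Phi=\frac{K}{\tau(1+2\hat h)}=\frac{u(1-\hat\psi)\,K}{u\tau-2+(u\tau+2)\hat\psi},
\end{equation}
which is the kernel of Ref.~\cite{source}.

Call $j$ a \emph{hub} if $M_{ij}>0$ for every $i\neq j$. Our main result is the following.

\emph{Two walks have the same stationary GME if and only if they have the same $L$ and their aging matrices are related by}
\begin{equation}\label{gauge}
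\tilde H(t)=H(t)+\one\,\eta(t),
\end{equation}
\emph{where the row $\eta$ vanishes outside the hubs and has zero sum. On a network with at most one hub, the GME therefore determines every $Q_{ij}$. On a network with two or more hubs, every Markov chain has the same GME as an infinite-dimensional family of non-Markovian walks.}

\subsection{Walks with the same kernel}

The limit $u\to+\infty$ of Eq.~(\ref{kernel}) gives $L$. Since $M_{ii}=0$, this fixes $\tau_i=1/L_{ii}$ and $M$, and with them the network. Two walks with the same $L$ have the same kernel exactly when $L(R^{-1}-\tilde R^{-1})=0$, that is, when $R^{-1}-\tilde R^{-1}=\one\zeta$ for some row $\zeta(u)$. Multiply on the left by $R$ and on the right by $\tilde R$. As $R\one=\one$, the condition is equivalent to $\tilde R-R=\one\hat\eta$ with $\hat\eta=\zeta\tilde R$, which is Eq.~(\ref{gauge}).

The entries of $\eta$ add up to zero because the rows of $H$ and $\tilde H$ do. If $j$ is not a hub, there is an $i\neq j$ with $M_{ij}=0$. Then $H_{ij}=\tilde H_{ij}=0$, so $\eta_j=0$. With at most one hub these constraints leave only $\eta=0$, and Eq.~(\ref{inverse}) gives $\tilde Q=Q$.

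The argument is constructive. For large $u$ the matrix $\hat\Phi+\one\pi$ is invertible, since it tends to the invertible matrix $L+\one\pi$, and it maps $\one$ to $\one$. From $\hat\Phi\hat H=L-\hat\Phi$ we get
\begin{equation}\label{recon}
\hat H=G+\one\,(\pi\hat H),\qquad G=(\hat\Phi+\one\pi)^{-1}(L-\hat\Phi).
\end{equation}
For each $j$ that is not a hub, choose $i(j)\neq j$ with $M_{i(j)j}=0$. Column $j$ of the aging matrix is then
\begin{equation}
\hat H_{lj}=G_{lj}-G_{i(j)j}.
\end{equation}
The column of a single hub follows from $H\one=0$, and Eq.~(\ref{inverse}) returns the waiting time densities.

If the waiting times are known not to depend on the destination, the hub condition can be dropped for $N\geq3$. In that case $H=\mathrm{diag}(h_i)K$, and Eq.~(\ref{gauge}) says that $(\tilde h_i-h_i)$ times row $i$ of $K$ is the same for all $i$. Any two rows of $K$ are linearly independent when $N\geq3$, because all entries of $\nu$ are positive. Hence $\tilde h_i=h_i$. \emph{Within this class, the stationary GME determines the walk on every network except the one with two sites.}

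\subsection{Aging without memory}

It remains to show that the freedom in Eq.~(\ref{gauge}) is realized by nonnegative densities. We prove more, namely that every sufficiently small aging matrix belongs to a walk.

Fix $M$ and $\tau$. Let $\kappa$ be the smallest positive value of $M_{ij}/\tau_i$, and let $b=2\max_i\tau_i^{-1}$. Take a continuously differentiable $H$ with zero row sums, with off-diagonal entries only on the edges, and with
\begin{equation}\label{small}
H(0)=H(\infty)=0,\qquad \int_0^\infty e^{bt}|H_{ij}'(t)|\,dt\leq\frac\kappa2\quad\text{for all }i,j.
\end{equation}
For a site $i$ put $\lambda=1/\tau_i\geq\kappa$, and define $\Psi_i$ and $Q_{ij}$, $j\neq i$, by
\begin{equation}\label{build}
\Psi_i'=-\lambda\Psi_i-H_{ii}'*\Psi_i,\quad\Psi_i(0)=1,\qquad
Q_{ij}=\lambda M_{ij}\Psi_i-H_{ij}'*\Psi_i .
\end{equation}
Initially $-\Psi_i'/\Psi_i=\lambda$. As long as this ratio stays below $2\lambda$, the function $\Psi_i$ is positive and $\Psi_i(t-s)\leq e^{2\lambda s}\Psi_i(t)$. Equation~(\ref{small}) then gives
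\begin{equation}
|H_{ij}'*\Psi_i|\leq\tfrac12\kappa\Psi_i\quad\text{for all }j,
\end{equation}
so the ratio lies between $\lambda/2$ and $3\lambda/2$. By continuity it never reaches $2\lambda$, and these bounds hold for all time.

It follows that $\Psi_i$ decreases exponentially to zero, that $Q_{ij}\geq0$, and that $\sum_jQ_{ij}=-\Psi_i'$. Since $\int H'=0$, we have $\int Q_{ij}=\lambda M_{ij}\int\Psi_i$. Summing over $j$ gives $\int\Psi_i=\tau_i$, and so $\int Q_{ij}=M_{ij}$. Finally, the transform of Eq.~(\ref{build}) is Eq.~(\ref{inverse}). We have thus built a walk with the prescribed $M$, $\tau$ and $H$.

Now let $j$ and $l$ be two hubs. Take $H=\one\eta$, where $\eta_j=-\eta_l=w(t)$ and the other entries vanish. Any smooth $w\neq0$ with compact support in $(0,\infty)$ is admissible once its amplitude is small enough. The resulting walk is not Markovian and violates the Onsager principle at every site. Nevertheless $\Phi=L\delta$ and $P(t)=e^{-Lt}$. This completes the proof.

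The Chapman--Kolmogorov equation for $P$ is equivalent to $\phi=0$. Consequently, \emph{this equation implies the Markov property for all walks on a given network if and only if the network has at most one hub.} Chains and stars with $N\geq3$, and rings with $N\geq4$, are of this kind. Complete graphs are not.

Two sites provide an example in closed form. Insert $\tau_1=\tau_2=1$ and $h_1=-h_2=e^{-4t}$ in Eq.~(\ref{inverse}). The result is
\begin{equation}
\psi_1=\Big(1-\frac1{\sqrt5}\Big)e^{-(3-\sqrt5)t}+\Big(1+\frac1{\sqrt5}\Big)e^{-(3+\sqrt5)t},\qquad
\psi_2=4t\,e^{-2t}.
\end{equation}
The normalized correlation function of this signal is exactly $e^{-2t}$. The conclusion of Ref.~\cite{source} that a delta kernel requires Poisson statistics thus depends on the symmetry assumed there.

\section{The size of the memory}

When a variance diverges, the corresponding $A_i$ is not integrable, and correlations can decay arbitrarily slowly. We show that the memory does not inherit this property.

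\emph{For every walk of Section II, $\int_0^\infty\|\phi(t)\|\,dt<\infty$. For $q\geq1$,}
\begin{equation}\label{moments}
\int_0^\infty t^q\|\phi(t)\|\,dt<\infty\quad\Longleftrightarrow\quad\langle T^{q+2}\rangle_i<\infty\ \text{ for all }i .
\end{equation}

Here $\|\cdot\|$ is the largest absolute row sum. Let $\Pi$ be the half plane $\re u\geq0$ together with the point at infinity. Let $\B_q$ be the Banach algebra of functions $c+\hat f(u)$, with norm $|c|+\int(1+t)^q|f|\,dt$. A matrix belongs to $\B_q$ if its entries do. We use two classical theorems.

(i) An element of $\B_q$ with no zero on $\Pi$ has its inverse in $\B_q$ (Wiener and Gelfand; see Ref.~\cite{gls}). Through the determinant, this extends to matrices.

(ii) If $F$ is bounded and analytic for $\re u>0$, and
\begin{equation}
\mathcal N(F)\equiv\sup_{\sigma>0}\int_{-\infty}^\infty|F'(\sigma+i\omega)|\,d\omega<\infty,
\end{equation}
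then $F\in\B_0$, with norm at most $\sup|F|+C\mathcal N(F)$ for a universal $C$. This is Hardy's inequality for the half plane \cite{duren}.

The use of (ii) for convex nonintegrable kernels is due to Shea and Wainger \cite{sw}, and we reproduce their scalar estimates below. Their theorem was extended to integrable perturbations \cite{jw}, which is what the scalar two-site problem requires, and to classes of systems \cite{grip,jsw}. We give a direct proof for our case, in which $K$ is singular and the sites may have unrelated tails. The approximation step follows the idea of Newman's proof of Wiener's theorem \cite{newman}.

Define
\begin{equation}
g=(I+\hat A)^{-1},\qquad W=M-\hat Q+\hat S-\hat\Psi L,\qquad V=(1+u)\hat\Psi=I-\hat\psi+\hat\Psi .
\end{equation}
Both $W$ and $V$ belong to $\B_0$, and $W\one=V\one$. Equation~(\ref{R}) gives $VR=g^{-1}K+W$. Hence
\begin{equation}\label{factor}
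\hat\Phi=LZV,\qquad Z=Xg,\qquad X=(K+gW)^{-1}.
\end{equation}
We write $m(u)=\sum_i|g_i(u)|$, and call a site heavy if $\langle T^2\rangle_i=\infty$ and light otherwise.

\subsection{A single site}

Fix $\sigma>0$ and put $a(t)=e^{-\sigma t}A_i(t)$. This function is convex and decreases to zero. It is therefore a superposition, with positive weights, of the ramps $a_s(t)=\max(s-t,0)$. For $\omega>0$ and $y=\omega s$,
\begin{equation}
\omega^2\hat a_s(i\omega)=(1-\cos y)-i(y-\sin y).
\end{equation}
The two brackets are nonnegative, and their sum is at least a positive constant times $\min(y^2,y)$. On the other hand, $\omega^2\int_0^{1/\omega}a_s\,dt\leq\min(y^2,y)$. Likewise $\omega^3|\hat a_s'(i\omega)|\leq\min(y^3/6,4y)$, whereas $\omega^3\int_0^{1/\omega}ta_s\,dt\geq\min(y^3,y)/6$.

By superposition, $\hat a(i\omega)$ lies in the closed fourth quadrant. Moreover, with $B(x)=\int_0^xa\,dt$ and a universal $c>0$,
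\begin{equation}\label{SW}
|1+\hat a(i\omega)|\geq c\,[1+B(1/\omega)],\qquad|\hat a'(i\omega)|\leq24\int_0^{1/\omega}t\,a(t)\,dt .
\end{equation}
Substituting $x=1/\omega$ and exchanging the integrals, we obtain
\begin{equation}
\int_0^\infty|g_i'(\sigma+i\omega)|\,d\omega
\leq\frac{24}{c^2}\int_0^\infty t\,a(t)\int_t^\infty\frac{dx}{x^2[1+B(x)]^2}\,dt
\leq\frac{24}{c^2}\int_0^\infty\frac{a(t)\,dt}{[1+B(t)]^2}\leq\frac{24}{c^2}.
\end{equation}
Negative frequencies follow by conjugation. Thus $\mathcal N(g_i)<\infty$ and $|g_i|\leq1$. At each $u$ all the $g_i$ lie in a common quadrant, so that
\begin{equation}\label{sector}
\Big|\sum_i\pi_ig_i\Big|\geq\frac{\min_i\pi_i}{\sqrt2}\;m .
\end{equation}

The relation $u\hat A=I-\tau^{-1}\hat\Psi$ shows that $g_i$ is continuous and nonzero on $\Pi\setminus\{0\}$. Since $\int A_i=\langle T^2\rangle_i/2\tau_i$, at a light site $g_i$ has a positive limit as $u\to0$. At a heavy site Eq.~(\ref{SW}) shows that the limit is zero.

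\subsection{A bound on the inverse matrix}

We claim that for some constant $C_0$
\begin{equation}\label{bound}
\|X(u)\|\leq C_0/m(u)\qquad(\re u>0).
\end{equation}
We first check that $K+gW$ is invertible on $\Pi$, except at $u=0$ when all sites are heavy. At infinity it equals $I$. For finite $u\neq0$ we have $|\hat\psi_i|<1$, so $V$ is invertible, and it is enough to consider $R$.

For $\re u>0$, stationarity gives, for any complex vector $f$,
\begin{equation}
\re\sum_i\pi_i\bar f_i(\hat Pf)_i=\re u\,\Big\langle\Big|\int_0^\infty e^{-ut}f_{\xi(t)}\,dt\Big|^2\Big\rangle .
\end{equation}
If $\hat Pf=0$, the integral vanishes almost surely. By stationarity it also vanishes when started from any rational time, and therefore $f=0$. So $\hat P$ is invertible, and so is $R=\hat P\hat Y^{-1}$.

For $u=i\omega\neq0$, suppose that $Rv=0$, and put $f=Lv$, so that $\tau_if_i=v_i-\langle v_J\rangle_i$. By Eq.~(\ref{R}), $(I-\hat Q)v=\hat\Psi f$. This says that, for a sojourn at $i$, the random variable
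\begin{equation}
\chi=e^{-uT}(v_J-f_i/u)
\end{equation}
has mean $v_i-f_i/u$. Because $u$ is imaginary, the cross terms cancel in its variance, leaving
\begin{equation}\label{var}
\mathrm{Var}_i\,\chi=\langle|v_J|^2\rangle_i-|v_i|^2 .
\end{equation}
The right-hand side has zero sum against the weights $\nu_i$. Hence $\chi$ is almost surely constant at each site. Given $J$, the time $T$ has a density, so that constant must be zero. Then $v_j=f_i/u=v_i$ along every edge. Thus $v$ is constant, $f=0$, and $v=0$.

For $u=0$, assume that some site is light, and let $v$ be a real null vector of $K+gW$. Again put $f=Lv$. The row of a heavy site gives $f_i=0$. The row of a light site gives
\begin{equation}\label{light}
\tfrac12\langle T^2\rangle_if_i+\langle Tv_J\rangle_i=0 .
\end{equation}
In both cases $\chi=v_J+Tf_i$ has mean $v_i$ and satisfies Eq.~(\ref{var}). Once more $\chi$ is constant, which forces $f=0$ and $v$ constant. Equation~(\ref{light}) then gives $v=0$.

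If some site is light, $X$ is therefore continuous on the compact set $\Pi$, and Eq.~(\ref{bound}) follows from $m\leq N$. If all sites are heavy, the same argument applies outside any neighborhood of $u=0$. Near that point $g\to0$. The adjugate of $K$ is $c_1\one\nu$ with $c_1\neq0$, and $W\one=V\one\to\tau\one$. Hence
\begin{equation}
\det(K+gW)=c_1\,\nu gW\one+O(m^2)=c_1\sum_i\pi_ig_i+o(m).
\end{equation}
By Eq.~(\ref{sector}) the modulus of the determinant is at least a positive constant times $m$. The cofactors are bounded, so Eq.~(\ref{bound}) holds in this case too.

\subsection{The total weight is finite}

Put $\beta=\max(1,2C_0)$ and $\epsilon=1/(2N^2\beta)$. Split $W=W_1+E$, where $W_1-M$ is the transform of a smooth function with compact support in $(0,\infty)$, and each entry of $E$ has norm at most $\epsilon$ in $\B_0$. The entries of $W_1$ have finite $\mathcal N$. Define $X_1=(K+gW_1)^{-1}$ and $Z_1=X_1g$. Since $\|XgE\|\leq C_0N\epsilon\leq1/2$, we have
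\begin{equation}
\|X_1\|\leq\beta/m,\qquad\|Z_1\|\leq\beta .
\end{equation}
It is essential that $\beta$ does not depend on $W_1$.

From $Z_1^{-1}=(I+\hat A)K+W_1$ and $g'=-g\hat A'g$ we obtain
\begin{equation}\label{KZ}
KZ_1=g(I-W_1Z_1),\qquad Z_1'=X_1g'(I-W_1Z_1)-Z_1W_1'Z_1 .
\end{equation}
Let $d=\|g'\|+\|W_1'\|$. Its integrals along vertical lines are uniformly bounded. Equation~(\ref{KZ}) yields, for some constant $C_1$,
\begin{equation}
\|KZ_1\|\leq C_1m,\qquad\|Z_1'\|\leq C_1d/m,\qquad\|(KZ_1)'\|\leq C_1d .
\end{equation}
Consider a product $F$ of one entry of $KZ_1$ and $n$ entries of $Z_1$. When we differentiate it, the factor $m$ carried by $KZ_1$ compensates the factor $1/m$ in $Z_1'$. Therefore
\begin{equation}
|F|\leq C_1N\beta^n,\qquad|F'|\leq(C_1+nC_1^2)\beta^nd .
\end{equation}
By (ii), $F$ belongs to $\B_0$, with norm at most $C_2(n+1)\beta^n$, where $C_2$ is independent of $n$.

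Finally, $Z^{-1}=Z_1^{-1}+E$ and $\|EZ_1\|\leq1/2$, so that
\begin{equation}
KZ=\sum_{n\geq0}(-1)^nKZ_1(EZ_1)^n .
\end{equation}
Each entry of the $n$th term is a sum of $N^{2n}$ products of such an $F$ with $n$ entries of $E$. Its norm in $\B_0$ is at most $C_2(n+1)2^{-n}$. The series converges in $\B_0$, and Eq.~(\ref{factor}) gives $\hat\Phi\in\B_0$. This proves that $\phi$ is integrable.

The integrated kernel $\Gamma=\hat\Phi(0)$, which a Markov approximation would use, thus always exists. Since $KZ=g(I-WZ)$ and $Z$ is bounded, the rows of $\Gamma$ belonging to heavy sites vanish. If there are $n_0\geq1$ light sites, then $X(0)g(0)\tau$ has rank $n_0$ and fixes $\one$, so $\Gamma$ has rank $n_0-1$. The Markov approximation therefore has a unique equilibrium exactly when all variances are finite.

No positive power of $t$ can be inserted in the integrability statement. Take two identical sites with $\Psi(t)=(1+t)^{-2}$, the case $\mu=3$. Then $\tau=1$ and $A(t)=(1+t)^{-1}$. Since $1+\hat h=\hat A/\hat\Psi$, Eq.~(\ref{two}) gives $\hat\Phi\sim K/[2\ln(1/u)]$ as $u\downarrow0$. A finite absolute moment of order $q\in(0,1]$ would instead give $\hat\Phi=O(u^q)$.

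\subsection{Power laws cannot be hidden}

We now prove Eq.~(\ref{moments}). If all the moments $\langle T^{q+2}\rangle_i$ are finite, then $\hat A$, $W$ and $V$ belong to $\B_q$. We have shown that $(I+\hat A)K+W$ is invertible on $\Pi$, so (i) gives $\hat\Phi\in\B_q$.

Conversely, let $\hat\Phi\in\B_q$ with $q\geq1$. If site $i$ were heavy, row $i$ of $\hat\Phi$ would vanish at the origin and so be $O(u)$. But Eq.~(\ref{R}) shows that $uR\to0$ as $u\downarrow0$. Row $i$ of $L=\hat\Phi R$ would then be zero, which is false. All sites are therefore light.

It follows that $\hat\Phi$ has rank $N-1$ everywhere on $\Pi$, with null vectors $\one$ and $\pi$. Hence $\hat\Phi+\one\pi$ is invertible there, and by (i) the matrix $G$ of Eq.~(\ref{recon}) belongs to $\B_q$. Choose sites $i\neq l$ and a vector $v$ such that $Kv$ has entries $1/\nu_i$ at $i$, $-1/\nu_l$ at $l$, and zero elsewhere. This is possible because the range of $K$ is the null space of $\nu$. The unknown term of Eq.~(\ref{recon}) cancels in the difference
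\begin{equation}
\Theta=(Rv)_i-(Rv)_l=v_i-v_l+(Gv)_i-(Gv)_l ,
\end{equation}
so $\Theta\in\B_q$. Equation~(\ref{R}) now gives
\begin{equation}\label{boot}
\frac{\hat A_i\hat\Psi_l}{\nu_i}+\frac{\hat A_l\hat\Psi_i}{\nu_l}
=\Theta\,\hat\Psi_i\hat\Psi_l-\hat\Psi_l(\hat Sv)_i+\hat\Psi_i(\hat Sv)_l .
\end{equation}

Suppose that all waiting times have a finite moment of order $s+1$, with $0\leq s\leq q$. Then the right-hand side belongs to $\B_s$. The left-hand side is the transform of a sum of two nonnegative functions, so no cancellation is possible, and $\int t^sA_i\,dt<\infty$. This means that $\langle T^{s+2}\rangle_i<\infty$, and $i$ was arbitrary. Starting at $s=0$ and replacing $s$ by $\min(s+1,q)$, we reach $s=q$ in finitely many steps. Equation~(\ref{moments}) is proved.

The same induction applied to $\hat A_i=(1+\hat H_{ii})\hat\Psi_i$ shows that $\int(1+t)^q|H_{ii}|\,dt<\infty$ implies $\langle T^{q+2}\rangle_i<\infty$. Consequently, a single waiting time density with a tail $t^{-\mu}$, $2<\mu<\infty$, prevents both $H$ and $\phi$ from having finite range, or even exponential decay. This proves the conjecture of Ref.~\cite{source} for inverse power laws, on every network and regardless of hubs.

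\section{Aging and memory of finite duration}

We return to two identical sites and ask what follows from non-Poisson statistics alone. Write the scalar kernel in Eq.~(\ref{two}) as $[\delta(t)+\gamma(t)]/\tau$. Then
\begin{equation}\label{dual}
(1+2\hat h)(1+\hat\gamma)=1 .
\end{equation}
The jump rate of a young walker is $1/\tau+h(t)$. If observation starts at age $t_a$, the first waiting time has a density $\psi_{t_a}$, and the subsequent jump rate has transform $\hat\psi_{t_a}/(1-\hat\psi)$. So $\psi_{t_a}$ equals the stationary density $\Psi/\tau$ exactly when $h$ vanishes beyond $t_a$. We then say that aging has ended. The result of this section has three parts.

\emph{(a) For any $\tau$ and $t_0>0$ there are non-exponential densities of mean $\tau$ for which aging ends by $t_0$, and others for which the memory vanishes beyond $t_0$.}

\emph{(b) Suppose that one of $h$ and $\gamma$ is absolutely integrable against $e^{ct}$ for all $c>0$, and the other against $e^{ct\ln t}$ for all $c>0$. Then $\psi$ is exponential.}

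\emph{(c) For each fixed $c>0$ there is a non-exponential $\psi$ for which both $h$ and $\gamma$ are absolutely integrable against $e^{ct\ln t}$.}

Renewal densities that become constant after a finite time are familiar from paralyzable counters \cite{cox}. The scale $t\ln t$ also appears in Ostrovskii's extension of the Titchmarsh convolution theorem \cite{ostrovskii}.

For (a), take a small smooth $h\neq0$ supported in $(0,t_0)$, and apply Section III\,B to $H=hK$. Alternatively, take such a $\gamma$ and put $2h=\sum_{n\geq1}(-\gamma)^{*n}$. Let $\|\cdot\|_b$ be the $L^1$ norm with weight $e^{bt}$. Then $2\|h'\|_b\leq\|\gamma'\|_b/(1-\|\gamma\|_b)$, so Eq.~(\ref{small}) holds when $\gamma$ has small amplitude.

For (b), both factors in Eq.~(\ref{dual}) are entire functions, and neither has a zero. Write the one obeying the stronger condition as $e^{F}$, with $F$ entire. Since
\begin{equation}
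\sup_{t>0}\,(|u|t-ct\ln t)=c\,e^{|u|/c-1},
\end{equation}
for every $c$ we have $\re F(u)\leq C_c\,e^{|u|/c}$. The Borel--Carath\'eodory inequality shows that $F$ has exponential type zero. On the imaginary axis $e^F$ tends to $1$ at both ends, so $F$ is bounded there. An entire function of exponential type zero that is bounded on a line is constant \cite{boas}. Hence $e^F=1$ and $h=0$.

For (c), choose a smooth $w\geq0$, not identically zero, supported in $(0,a)$ with $ca<1$. Put $1+2\hat h=e^{\hat w}$ and $1+\hat\gamma=e^{-\hat w}$. As $2\|h'\|_b\leq\|w'\|_b\,e^{\|w\|_b}$, a small amplitude again ensures Eq.~(\ref{small}). The convolution power $w^{*n}$ is supported in $[0,na]$, so
\begin{equation}
\int_0^\infty e^{ct\ln t}\,(2|h|+|\gamma|)\,dt\leq2\sum_{n\geq1}\frac{(\int w)^n}{n!}\max\{1,(na)^{cna}\}<\infty .
\end{equation}

\section{Concluding remarks}

The equivalence between the stationary GME and the CTRW, found in Ref.~\cite{source} for two identical sites, has an exact range of validity. Equilibrium correlations determine the aging matrix up to a row that lives on the hubs and has zero sum. With at most one hub they contain the complete kinetics, including the regression of a freshly prepared system. With more hubs, even exactly Markovian correlations are compatible with aging. The missing information is small: by Eq.~(\ref{gauge}), the densities $Q_{ij}$ out of any one site remove the ambiguity.

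The notion of infinite memory also becomes precise. The total weight of the memory is finite for every walk with finite mean waiting times. Its range is infinite whenever a power law is present, and Eq.~(\ref{moments}) measures by how much. For general non-Poisson statistics, in the symmetric two-site model, aging or memory may have finite duration, but never both.

We have assumed a finite network and waiting times with densities and finite means, so the regime $\mu\leq2$, which has no stationary state, is excluded. We have not characterized the moments of the memory of order $0<q<1$. Nor have we studied the sensitivity of the reconstruction to noise, which would be the next step toward applying it to measured correlations.

\end{document}
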